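# The representation type of finite supergroup schemes in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the representation type (finite, tame or wild) of every finite supergroup scheme with nonzero odd part over an algebraically closed field of characteristic $p\ge3$. The group algebra and its principal block always have the same type. The tame supergroups fall into three families. The proof starts from a general inequality: the complexity of the trivial module is at least the odd dimension.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\geq 3$. For a finite supergroup scheme $G$, let $kG$ be its group algebra, a finite-dimensional cocommutative Hopf superalgebra. Write $B_0(G)$ for its principal block, $G_0$ for the largest ordinary subgroup scheme, and $\operatorname{Lie}G=\mathfrak g=\mathfrak g_0\oplus V$, with $V$ the odd part.

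### Previous results

For $V=0$, finite type was classified by Farnsteiner and Voigt [FV1]. Tame principal blocks were classified by Farnsteiner, Skowroński and Voigt [FS1, FV2, FS2, F2].

For $V\ne0$, Farnsteiner [F1] classified the restricted Lie superalgebras of finite type. Liu [L1] classified the finite supergroup schemes of finite type for $p>5$, and showed that their group algebras are Nakayama algebras. In [L2], for $p>3$, Liu treated the basic classical Lie superalgebras. There $\mathfrak{osp}(1|2)$ is tame, $\mathfrak{osp}(2|2)$ is conjectured to be wild, and the others with $V\neq0$ are wild. It is also known that complexity at least three implies wildness when cohomology is finitely generated [BS, BEPW]. I know of no previous classification of tame finite supergroup schemes, even for restricted Lie superalgebras.

### New results

Write $\operatorname{cx}G$ for the complexity of the trivial module.

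**Theorem A.** *For every finite supergroup scheme $G$ we have $\operatorname{cx}G\ge\dim V$.*

Let $\mathfrak n=\mathfrak n_0\oplus V$ be the restricted subalgebra generated by $V$. Let $N$ be the normal subgroup with $kN=u(\mathfrak n)$. Then $G/N=G_0/N_0$ is an ordinary group scheme. Put
$$\mathfrak c=\{x\in\mathfrak n_0:[x,V]=0\},\qquad W=\mathfrak c/\mathfrak c^{[p]} .$$

When $\dim V=2$, Lemma 4.1 shows that $\mathfrak s=[V,V]\oplus V$ has one of three types. We write $y^2=\frac12[y,y]$ for odd $y$.

- **(C)** $\mathfrak s_0$ is central, so $\mathfrak n_0=\mathfrak c$.
- **(O)** $\mathfrak s\cong\mathfrak{osp}(1|2)$.
- **(Q)** $\mathfrak s$ has even basis $t,e$ and odd basis $c,a$, with
$$c^2=t,\quad [c,a]=e,\quad [c,e]=a,\quad [t,e]=e,\quad [t,a]=a,\quad a^2=[e,a]=[t,c]=0 .$$

In type (C), let $\xi:\mathfrak s_0\to\mathfrak c$ be the inclusion. In types (O) and (Q) we have $\mathfrak n_0=\mathfrak s_0\oplus\mathfrak c$, and we let $\xi(x)$ be the $\mathfrak c$-component of $x^{[p]}$. Define
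$$\beta(y,w)=\xi([y,w])+\mathfrak c^{[p]}\in W .$$
This is a symmetric bilinear map on $V$ in type (C), and on the Frobenius twist $V^{(1)}$ in the other types. Its values span $W$. Call $\mathfrak n$ **admissible** if $W=0$, or if $\dim W=1$ and $\beta$ is nondegenerate.

**Theorem B.** *Let $p\ge3$ and $V\ne0$. Then $kG$ and $B_0(G)$ have the same representation type. This type is*

1. *finite if and only if $\dim V=1$ and $G/N$ is linearly reductive;*
2. *tame (and infinite) if and only if $\dim V=2$, $G/N$ is linearly reductive and $\mathfrak n$ is admissible;*
3. *wild in all other cases.*

*In case 1, $kG$ is a Nakayama algebra.*

Part 1 and the last sentence give Liu's results in a simpler form and extend them to $p=3,5$. The main new results are Theorem A and parts 2 and 3.

For a restricted enveloping algebra $u(\mathfrak g)$, the condition on $G/N$ says that $\mathfrak g/\mathfrak n$ is a torus. In particular, $u(\mathfrak g)$ is wild whenever $\dim V\geq3$, which includes the case conjectured in [L2].

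All three types have tame examples with arbitrarily large unipotent centre. Let $\mathfrak c$ be generated by a $p$-nilpotent element $z$, and take

- (C): $y_1^2=y_2^2=0$ and $[y_1,y_2]=z$;
- (O): $e^{[p]}=f^{[p]}=0$ and $h^{[p]}=h+z$;
- (Q): $t^{[p]}=t$ and $e^{[p]}=z$.

The even parts of the examples of type (O) are the central extensions of $\mathfrak{sl}_2$ found in [FS1].

## 2. Conventions and quoted results

Modules are finite-dimensional. By Drozd's theorem, a finite-dimensional algebra that is not wild is of finite or tame type. Quotients of non-wild algebras are non-wild. We use the following facts.

**(R1)** Let $\Phi:\operatorname{mod}A\to\operatorname{mod}B$ be right exact, $k$-linear and finite-to-one on isomorphism classes. If $A$ is wild, so is $B$ (cf. [dlP]).

This is the usual parameter count. The functor is tensoring with a bimodule. After stratification it therefore gives morphisms of module varieties, and it multiplies dimensions of modules by at most a constant. Being finite-to-one, it does not decrease the number of parameters. In dimension $d$ that number is at most $d$ for a non-wild algebra, and it grows quadratically for a wild one.

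By Krull–Schmidt, $\Phi$ is finite-to-one if there is a functor $\Psi$ such that every $M$ is a summand of $\Psi\Phi M$.

**(R2)** If $A$ is connected and $\Phi$ is exact and preserves indecomposability, then the image of $\Phi$ lies in one block. To see this, apply $\Phi$ to nonsplit extensions of simple modules.

**(R3)** Forgetting a $\mathbb Z$-grading preserves indecomposability. It is finite-to-one on graded modules supported in a fixed finite interval [GG].

**(R4)** Special biserial algebras are not wild [WW]. If $I$ is a nilpotent ideal and $\operatorname{gr}_IA$ is not wild, then $A$ is not wild. This is Geiss's degeneration theorem [Ge].

As $p$ is odd, induction and restriction show that $A$ and a skew group algebra $A\#k[\mathbb Z/2]$ have the same type. So we may use ordinary modules or supermodules when determining type.

**(R5)** The cohomology ring of a finite supergroup scheme is finitely generated, and cohomology with finite-dimensional coefficients is a finite module over it [Dr]. Hence $\operatorname{cx}G$ is the Krull dimension of the commutative subring of classes of even degree and even parity. If $\operatorname{cx}G\ge3$, then $B_0(G)$ is wild [BS, Theorem 4.1].

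We use the standard facts on subgroups, quotients and freeness over Hopf subalgebras from [M], including the PBW decomposition $kG\cong kG_0\otimes\bigwedge V$. Complexity does not increase on passing to a subgroup. A normal subgroup of $G_0$ that acts trivially on $V$ is normal in $G$, and the quotient again has odd part $V$.

**(R6)** A finite group scheme $H$ is linearly reductive if and only if its identity component $H^\circ$ is diagonalizable and $p\nmid|H(k)|$. Moreover, $H^\circ$ is diagonalizable if and only if it contains no $\alpha_p$. If $P$ is a normal unipotent subgroup of $H$ with diagonalizable quotient, then $H=P\rtimes D$ with $D$ diagonalizable. See [DG, IV, §§2–3].

## 3. The complexity bound

Put $u=u(\mathfrak g)$ and
$$X=\{(x,y)\in\mathfrak g_0\times V:\ [x,y]=0,\ x^{[p]}+y^2=0\}.$$
This variety, and the hypersurface ring used below, come from the support theories in [DK, BIKP]. Theorem A follows from the next two lemmas.

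**Lemma 3.1.** $\dim X\le\operatorname{cx}G$.

*Proof.* We may assume $kG=u$. Let $P=k[s,v]/(s^p+v^2)$, a commutative domain, graded with $v$ odd. A point $(x,y)\in X$ defines a map $\rho:P\to u$ by $s\mapsto x$, $v\mapsto y$.

Suppose $(x,y)\ne0$. If $y\ne0$, the PBW theorem shows that the image of $\rho$ is $P/(m(s))$, where $m$ is the minimal polynomial of $x$. If $y=0$, the image is $P/(v)$. In both cases the image is a Hopf subalgebra, so $u$ is free over it. Thus $u$ has projective dimension one over $P$, and $Y=u\otimes^{\mathbf L}_Pk$ has finite-dimensional total homology.

Let $n=\operatorname{cx}G$, and let $\eta_1,\dots,\eta_n$ be a homogeneous system of parameters of the commutative ring in (R5). By (R5) and the long exact sequence,
$$\operatorname{Ext}_P^*(k,k)\cong\operatorname{Ext}^*_u(Y,k)$$
is a finite module over $k[\eta_1,\dots,\eta_n]$, acting through $\rho^*$.

The standard presentation of the cohomology of a hypersurface [Sj] gives
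$$\operatorname{Ext}^*_P(k,k)=k\langle\theta,\zeta\rangle/(\theta^2,\theta\zeta+\zeta\theta),\qquad \deg\theta=\deg\zeta=1 .$$
Modulo $\theta$, write $\rho^*\eta_i=f_i(x,y)\,\zeta^{\deg\eta_i}$. Each $f_i$ is a regular function on $X$, since it is the value of a fixed bar cocycle of $u$ on the image of a fixed bar cycle of $P$.

For $(x,y)\ne0$, the ring $k[\zeta]$ is finite over the images of the $\eta_i$, so some $f_i(x,y)\ne0$. At the origin $\rho$ factors through $k$, so all $f_i$ vanish. By Krull's theorem, every component of $X$ through the origin has dimension at most $n$. Finally, $X$ is stable under the $\mathbb G_m$-action with weights $(2,p)$, so every component contains the origin. ∎

**Lemma 3.2.** $\dim X\ge\dim V$.

*Proof.* Consider
$$Z=\{(x,y,\lambda)\in\mathfrak g_0\times V\times k:\ [x,y]=0,\ x^{[p]}-\lambda x+y^2=0\}.$$
Fix $y\in V$ and $\lambda\ne0$. The restricted subalgebra $\mathfrak a$ generated by $y^2$ is abelian and commutes with $y$. The additive endomorphism $x\mapsto x^{[p]}-\lambda x$ of the vector group $\mathfrak a$ has invertible differential, so it is surjective. Hence $Z$ dominates $V\times\mathbb A^1$, and it has a component $Z'$ of dimension at least $\dim V+1$.

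The $\mathbb G_m$-action with weights $(2,p,2p-2)$ preserves $Z$, and therefore $Z'$. So $Z'$ contains the origin. The subset $Z'\cap\{\lambda=0\}$ of $X$ is thus nonempty, and it has dimension at least $\dim V$. ∎

## 4. Odd dimension two

**Lemma 4.1.** *If $\dim V=2$, then $\mathfrak s$ has type (C), (O) or (Q), and $\xi$ and $\beta$ have the properties stated in §1. In type (O), $G_0$ acts on $V$ through $SL(V)$. In type (Q), it stabilizes the line $ka$.*

*Proof.* Fix a symplectic form on $V$. The polynomial map $(y,w)\mapsto[y^2,w]$ has bidegree $(2,1)$. It vanishes when $\langle y,w\rangle=0$, because $[y^2,y]=0$ in $kG$. Hence
$$[y^2,w]=\langle y,w\rangle\varphi(y)$$
for some $\varphi\in\operatorname{End}V$.

Every point $g$ of the scheme $G_0$ satisfies $g\varphi=\det(g)\varphi g$ on $V$. So the operator $D_y=\operatorname{ad}(y^2)|_V$, whose trace is $\langle y,\varphi y\rangle$, satisfies
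$$D_y\varphi-\varphi D_y=\langle y,\varphi y\rangle\varphi. \tag{1}$$

If $\varphi=0$, we have type (C).

If $\varphi$ is invertible, multiply (1) by $\varphi^{-1}$ and take traces. This gives $\langle y,\varphi y\rangle=0$ for all $y$, so $\varphi$ is scalar and $\det g=1$. Rescale the form so that $\varphi=1$. The composite $S^2V\twoheadrightarrow\mathfrak s_0\to\mathfrak{sl}(V)$ is then bijective, and we have type (O). If $\langle y_1,y_2\rangle=1$, a standard basis of $\mathfrak{sl}_2$ is
$$e=y_1^2,\qquad h=-[y_1,y_2],\qquad f=-y_2^2. \tag{2}$$

If $\varphi$ has rank one, apply (1) to a nonzero vector of $\ker\varphi$. This gives $\varphi^2=0$. Choose $c$ with $\langle c,\varphi c\rangle=1$, and put $a=\varphi c$, $t=c^2$, $e=[c,a]$. Then $[t,a]=a$ and $D_a=0$. Thus $a^2$ is central in $\mathfrak s$, while $[t,a^2]=2a^2$, so $a^2=0$. The other relations of (Q) follow by computing in $kG$. The line $ka=\operatorname{im}\varphi$ is $G_0$-stable.

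In the last two cases $\mathfrak s_0$ maps isomorphically onto a restricted subalgebra of $\mathfrak{gl}(V)$. Hence $\mathfrak n_0=\mathfrak s_0\oplus\mathfrak c$. Jacobson's formula shows that $\xi$ is $p$-semilinear. In all three cases the image of $\xi$ generates $\mathfrak c$ as a restricted Lie algebra, so it spans $W$. ∎

The ideal $\mathfrak c$ is central in $\mathfrak n$, and $\xi$ and $\beta$ are $G_0$-equivariant.

## 5. The conditions are sufficient

If $H\le G$ and the trivial supermodule is a summand of $kG\otimes_{kH}k$, then the tensor identity gives:
$$\text{every $G$-supermodule $M$ is a summand of }kG\otimes_{kH}M. \tag{3}$$
In that case $kG$ is non-wild if $kH$ is, and $kG$ has finite type if $kH$ does.

This applies to $H=N$ when $G/N$ is linearly reductive. If $\dim V=1$, then $kN$ is generated by one element, so it has finite type. It remains to prove the following.

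**Proposition 5.1.** *If $\dim V=2$ and $\mathfrak n$ is admissible, then $u(\mathfrak n)$ is not wild.*

*Proof.* Suppose first that $\dim W=1$. Then $\mathfrak c$ is the direct sum of a torus and a restricted algebra generated by one $p$-nilpotent element $z$. So $u(\mathfrak c)$ is a product of copies of $R=k[z]/(z^{p^n})$, and $u(\mathfrak n)$ decomposes accordingly.

In each factor, $\xi$ becomes an $R$-valued map. Its values are combinations of $1,z,z^p,z^{p^2},\dots$, so it has the form
$$\gamma\equiv\gamma_0+z\gamma_1\pmod{z^3},$$
where $\gamma_0,\gamma_1$ are $k$-valued and $\gamma_1$ defines the nondegenerate form $\beta$.

We prove non-wildness for the relations defined by any such $\gamma$. In type (C) we regard $\gamma$ as a quadratic form on $V$. This also covers $W=0$: add any nondegenerate term $z\gamma_1$, and then factor out $z$.

**Type (C).** The factor is a quotient of the Clifford algebra of an $R$-valued form $q\equiv q_0+zq_1\pmod {z^3}$, with $q_1$ nondegenerate. Lift $q$ to $k[[z]]$, where every unit is a square.

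If $q_0=0$, then $q/z$ is unimodular and hence hyperbolic. The algebra is then generated by $y_1,y_2$ with $y_1^2=y_2^2=0$ and $y_1y_2+y_2y_1=z$. It is special biserial.

Suppose $q_0\ne0$. The coefficient of $z^2$ in $\det q$ is $\det q_1\neq0$. So $q$ can be diagonalized as $\langle1,z^j\rangle$ with $j\le2$. The Clifford algebra is a skew group algebra of $\mathbb Z/2$ over
$$R[w]/(w^2-z^j),\qquad j\le2. \tag{4}$$
The local factors of (4) are uniserial or are quotients of $k[[w_1,w_2]]/(w_1w_2)$. They are not wild.

**Type (O).** Use the basis (2), and let $v$ be the canonical generator of $u(\mathfrak n)\otimes_{u(\mathfrak n_0)}k$. Then $y_i(y_1y_2v)=y_iv$ for $i=1,2$. So $(1-y_1y_2)v$ is invariant and has augmentation $1$. By (3), it suffices to treat $u(\mathfrak n_0)$.

A factor $\Lambda$ of this algebra is generated over $R$ by $\mathfrak{sl}_2$, with
$$e^p=\gamma(e),\qquad f^p=\gamma(f),\qquad h^p-h=\gamma(h).$$
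The Casimir element $\kappa=(h+1)^2+4fe$ satisfies the Rudakov–Shafarevich relation
$$g(\kappa):=\kappa(\kappa^{(p-1)/2}-1)^2=\delta,\qquad \delta:=\gamma(h)^2+4\gamma(e)\gamma(f). \tag{5}$$
This follows from $4f^pe^p=\prod_{i\in\mathbb F_p}(\kappa-(h+i)^2)$. Nondegeneracy of $\gamma_1$ says that the coefficient of $z^2$ in $\delta$ is nonzero.

*Suppose $\gamma_0\ne0$.* Choose $y_1$ with $\gamma_0(e)\ne0$, so that $e$ is a unit. Choose $r\in R$ with $r^p-r=\gamma(h)$. The $p$ spectral idempotents of $h-r$ are permuted cyclically by $e$. Hence $e$ and $h$ generate a full $p\times p$ matrix algebra over $R$. It follows that $\Lambda$ is a matrix algebra over a quotient of $R[\kappa]/(g(\kappa)-\delta)$.

At a simple root of $g-\delta(0)$, the local factor of this ring is $R$. Since $g'=1-\kappa^{(p-1)/2}$, a multiple root occurs only if $\delta(0)=0$, and it is then a double root of $g$. There $g$ is the square of a local coordinate, and $\delta$ has valuation at most two. So the local factor has the form (4), and $\Lambda$ is not wild.

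*Suppose $\gamma_0=0$.* Choose $y_1,y_2$ isotropic for $\gamma_1$. Then $e^p,f^p\in z^3R$, and $h^p-h$ is $z$ times a unit.

Let $\epsilon_i$, for $i\in\mathbb F_p$, be the idempotents for the generalized eigenvalues of $h$. The element $\eta=h-\sum i\epsilon_i$ is central and nilpotent, and $z\in\eta k[\eta]$. By (5), we may pass to a factor of $\Lambda$ on which $w=\kappa-m^2$ is nilpotent, for some $m\in\mathbb F_p$.

Regard $e_i=e\epsilon_i$ and $f_i=\epsilon_if$ as arrows $i\to i+2$ and $i+2\to i$. Then $4f_ie_i=u_i\epsilon_i$ and $4e_if_i=u_i\epsilon_{i+2}$, where $u_i$ is the central element
$$u_i=m^2+w-(i+1+\eta)^2 .$$
It is a unit unless $i+1=\pm m$. Whenever $u_i$ is a unit, identify the vertices $i$ and $i+2$ by the isomorphism $e_i$. This is a Morita equivalence.

If $m=0$, one vertex remains. Its two loops lie in $z^3k[w,\eta]$, and their product is $(w-\eta^2)/4$. The algebra is therefore generated by $\eta$, and it is uniserial.

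If $m\ne0$, two vertices remain. There is one $e$-arrow and one $f$-arrow in each direction. At each vertex the two mixed paths of length two are, up to the factor $4$,
$$w-2m\eta-\eta^2\quad\text{and}\quad w+2m\eta-\eta^2 .$$
These generate $k[w,\eta]$. So the idempotents and the four arrows generate the algebra, the arrows generate its radical $J$, and $z\in J^2$.

The product of two consecutive $e$-arrows is $e^p$. The product of two consecutive $f$-arrows is a unit times $f^p$. These lie in $J^6$, so the corresponding quadratic products vanish in $\operatorname{gr}_J$. Hence $\operatorname{gr}_J$ is special biserial, and (R4) applies.

**Type (Q).** A factor $\Lambda$ is generated over $R$ by $\mathfrak s$, with $e^p=\gamma(e)$ and $t^p-t=\gamma(t)$. Since $a^2=0$, nondegeneracy means $\gamma_1(e)\ne0$.

*Suppose $\gamma_0(e)\ne0$.* Put $b=ae^{-1}$ and $c'=c-tb$. The relations give
$$b^2=c'^2=0,\qquad bc'+c'b=1,$$
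and $b,c'$ commute with $t$ and $e$. As in type (O), $t$ and $e$ generate a $p\times p$ matrix algebra over $R$. So $\Lambda$ is a quotient of $M_{2p}(R)$.

*Suppose $\gamma_0(e)=0$.* Then $e$ is nilpotent and $R=k[e^p]$. As $e=ca+ac$ and $t=c^2$, the algebra $\Lambda$ is generated by $c$ and $a$. The ideal $I=\Lambda a\Lambda$ equals $\Lambda(ke+ka)=(ke+ka)\Lambda$. It is nilpotent and contains $z$. Thus $\operatorname{gr}_I\Lambda$ is generated by odd elements $c,a$ with
$$a^2=0,\qquad c^2=t,\qquad[t,a]=a,\qquad t^p-t=\gamma_0(t)\in k .$$
In particular $t$ is semisimple in this algebra.

Form the skew group algebra with the parity automorphism. It has vertices $(\lambda,\pm)$, where $\lambda$ is an eigenvalue of $t$, and generators
$$c:(\lambda,\pm)\to(\lambda,\mp),\qquad a:(\lambda,\pm)\to(\lambda+1,\mp).$$
For $\lambda\ne0$, identify $(\lambda,+)$ with $(\lambda,-)$ by the isomorphism $c$. The resulting vertex has two incoming and two outgoing $a$-arrows, matched in pairs by the zero relations $a^2=0$. A vertex $(0,\pm)$ has one incoming and one outgoing arrow of each kind, with $a^2=c^2=0$.

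So the algebra is Morita equivalent to a quotient of a special biserial algebra, and (R4) applies. ∎

## 6. Tools for wildness

**Lemma 6.1.** *Suppose $B_0(G)$ is not wild. Then the principal blocks of all quotients of $G$, and of the identity component $G^\circ$, are not wild. If $\dim V\le2$, then $B_0(G_0)$ is not wild.*

*Proof.* Put $B=B_0(G)$. The principal block of a quotient is a quotient of $B$. For a subgroup $H$, it suffices by (R1) to show that $b=B_0(H)$ is a summand of $B$ as a $kH$-bimodule.

Let $H=G^\circ$. Then $kG=kH\#k\Gamma$ with $\Gamma=G_0(k)$, and $B$ is a summand of $\bigoplus_{g\in\Gamma}bg$. Each bimodule $bg$ is indecomposable, so $B$ has a summand isomorphic to some $bg$. Right multiplication by $g^{-1}$ preserves $B$ and turns this summand into one isomorphic to $b$.

Let $H=G_0$. If $V$ has basis $y_1,y_2$, the PBW theorem gives a bimodule decomposition
$$kG=kG_0\oplus kG_0V\oplus kG_0(y_1y_2-y_2y_1).$$
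Omit the last term if $\dim V<2$. The projection $\pi$ onto $kG_0$ preserves the augmentation. So $1_b\pi(1_B)$ is a central element of $b$ with augmentation $1$, hence a unit. Therefore the map $b\to B$, $x\mapsto x1_B$, splits. ∎

The next argument follows Bautista's proof that a self-injective algebra is derived discrete or derived wild [Ba].

**Lemma 6.2.** *Let $A$ be a finite-dimensional self-injective algebra with an automorphism $\sigma$. Let $B$ be a block of $A$ with $\operatorname{rad}^2B\ne0$. Then the $B$-modules, with $y$ acting as zero, lie in one block of $A[y;\sigma]/(y^2)$, and that block is wild.*

*Proof.* Give $y$ degree one. After twisting by powers of $\sigma$, graded modules are complexes of $A$-modules. Let $\Gamma_n$ be the connected algebra whose modules are complexes of $B$-modules in degrees $0,\dots,n$. By (R1)–(R3), it suffices to show that some $\Gamma_n$ is wild.

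By Vossieck's theorem [V], a connected derived discrete algebra is derived equivalent to a hereditary algebra of Dynkin type, or is Morita equivalent to a gentle algebra. Our $B$ has infinite global dimension, which excludes the first case. A self-injective gentle algebra is monomial and its indecomposable projectives have simple socles. It is therefore a Nakayama algebra with quadratic relations, and its radical has square zero. This excludes the second case.

So $D^b(\operatorname{mod}B)$ has infinitely many pairwise nonisomorphic objects with the same cohomology dimension vector. Truncating minimal projective resolutions represents them by complexes of bounded dimension in a fixed range of degrees. After a shift, and for suitable $n$, we get infinitely many indecomposable complexes $Y$ of one dimension supported in $[1,n-2]$.

We claim that $\tau Y\not\cong Y$ over $\Gamma_n$. A minimal projective presentation of $Y$ involves only complexes $P\xrightarrow{1}P$ in degrees $i,i+1$, with $P$ projective and $1\le i<n$. The Nakayama functor sends such a complex to $\nu_BP\xrightarrow{1}\nu_BP$ in degrees $i-1,i$. Since $\nu_B$ is exact,
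$$\tau Y\cong(\nu_B\Omega^2Y)[1],\qquad H^j(\tau Y)\cong\nu_BH^{j-1}(Y).$$
This proves the claim if $Y$ is not acyclic. If $Y$ is acyclic with top degree $m$, then its projective cover vanishes above degree $m$, and $\Omega Y$ is acyclic. Repeating this, $\Omega^2Y$ vanishes above degree $m$. So $\tau Y$ vanishes in degree $m$, and the claim follows.

Over a non-wild algebra, all but finitely many indecomposables of each dimension satisfy $\tau Y\cong Y$ [CB, Theorem D]. Hence $\Gamma_n$ is wild. ∎

**Corollary 6.3.** *Let $D$ be a finite diagonalizable group scheme. In each of the following algebras, the block of the trivial module is wild.*

*(a) $k(V\rtimes H)$, where $V$ is odd, abelian and one-dimensional, and $H$ is a finite group scheme that is not linearly reductive.*

*(b) $\big(k\langle E,F\rangle/(E^3,F^2,EF\pm FE)\big)\#kD$, for either sign, where $E,F$ are $D$-eigenvectors.*

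*(c) $k(P\rtimes D)$, where $kP\cong k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$ with $r\ge2$.*

*Proof.* (a) By (R6), $H$ contains $\alpha_p$ or $\mathbb Z/p$. So the projective cover of $k$ has dimension divisible by $p\geq3$. Its top and socle are one-dimensional, so $\operatorname{rad}^2B_0(H)\ne0$. Apply Lemma 6.2 with $A=kH$.

(b) Apply Lemma 6.2 with $A=k[E]/(E^3)\#kD$ and $y=F$.

(c) Every element of the augmentation ideal of $kP$ has zero $p$th power. So we may choose the $x_i$ to be $D$-eigenvectors. The algebra then has a quotient as in (b). ∎

For $H\le GL(U)$, a *triple* $(M_0,M_1,\phi)$ consists of two $H$-modules and an $H$-map $\phi:U\otimes M_0\to M_1$. Triples are the modules over a finite-dimensional triangular matrix algebra. Its *principal block* is the block of $(k,0,0)$.

**Lemma 6.4.** *Let $\dim U=2$. Let $H\le GL(U)$ be a finite subgroup scheme that is not linearly reductive, with $\mathfrak{sl}(U)\not\subseteq\operatorname{Lie}H$. Then the principal block of triples is wild.*

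*Proof.* Let $Z=H\cap\mathbb G_m$ be the subgroup of scalars.

*Step 1: the principal block consists of all triples on which $Z$ acts trivially on $M_0$ and by the scalar character on $M_1$.* These triples form a union of blocks, since $Z$ is central and diagonalizable.

For a simple module $S$ with projective cover $P_S$, the triple $(P_S,U\otimes P_S,\mathrm{id})$ is indecomposable. It links $(S,0,0)$ to $(0,S',0)$ for every composition factor $S'$ of $U\otimes S$. Dually, $(0,S',0)$ is linked to $(S'',0,0)$ for every composition factor $S''$ of $U^*\otimes S'$.

The module $U^*\otimes U$ is self-dual and faithful for $H/Z$. So every simple $H/Z$-module occurs in one of its tensor powers, and Step 1 follows.

*Step 2: reduction to a Borel subgroup.* Suppose that $\operatorname{Lie}H$ contains a nonzero nilpotent matrix $e$. The $H$-stable subalgebra $\operatorname{Lie}H\cap\mathfrak{sl}(U)$ is $ke$, or a Borel subalgebra with derived algebra $ke$. Thus $H$ stabilizes the line $eU$. By (R6), $H=P\rtimes D$ with $\alpha_p\le P\le\mathbb G_a$ and $D$ diagonalizable.

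Otherwise $H^\circ$ is diagonalizable, and $H(k)$ contains an element $g$ of order $p$. If $H^\circ$ had two distinct weights on $U$, then $g$ would preserve both weight lines, because $p$ is odd. That is impossible for a nontrivial unipotent element. So $H^\circ\le Z$, and $H'=\langle g\rangle\times Z$ is open in $H$.

Induction of triples from $H'$ to $H$ preserves principal blocks, by Step 1. Each triple is a summand of the restriction of its induced triple. By (R1), we may replace $H$ by $H'$.

*Step 3.* Now $H=P\rtimes D$ with $1\ne P\le\mathbb G_a$. If $P$ has order greater than $p$, apply Corollary 6.3(c) to the triples $(M,0,0)$.

Otherwise $kP=k[x]/(x^p)$. Here $x$ spans $\operatorname{Lie}\alpha_p$ in the first case of Step 2, and $x=g-1$ in the second. In both cases $x$ is a $D$-eigenvector, say of weight $\alpha$. Choose a $D$-eigenvector $v\in U$ with $xv\ne0$, say of weight $\omega$.

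The map $\phi$ is determined by $a=\phi(v\otimes-)$. For both $\alpha_p$ and $\mathbb Z/p$, equivariance says exactly that $a$ has weight $\omega$ and $x^2a-2xax+ax^2=0$. Consider the quiver
$$\begin{array}{ccccc}A_0&\xrightarrow{x}&A_1&\xrightarrow{x}&A_2\\ \ \downarrow{\scriptstyle a}&&\ \downarrow{\scriptstyle a}\\ A'_0&\xrightarrow{x}&A'_1\end{array}$$
without relations. It is wild, since it is connected and properly contains a quiver of type $\widetilde A_3$.

Given a representation, put $M_0=\bigoplus A_i$ and $M_1=\bigoplus A_i'$. Give $A_i$ weight $i\alpha$ and $A'_i$ weight $\omega+i\alpha$. The quiver has no path of length three, so this defines a triple.

Assigning degrees $0,1,2,3,4$ to $A_0,A_1,A_2,A_0',A_1'$ embeds the representations fully into graded modules over $k\langle x,a\rangle/(x,a)^3$, with $\deg x=1$ and $\deg a=3$. By (R3), the functor to triples is finite-to-one and preserves indecomposability. Its image contains $(k,0,0)$. Apply (R1) and (R2). ∎

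## 7. The conditions are necessary

Throughout this section, $V\ne0$ and $B_0(G)$ is not wild. By Theorem A and (R5), $\dim V\le2$. We use Lemma 6.1 freely. Let $C$ be the normal subgroup of $G$ with $kC=u(\mathfrak c)$.

**Proposition 7.1.** *$G/N$ is linearly reductive.*

*Proof.* Passing to $G/C$ does not change $G/N$, so assume $\mathfrak c=0$. If $\dim V=1$, then $[y^2,y]=0$ gives $N_0=1$. So $G=V\rtimes G_0$, and Corollary 6.3(a) applies.

Let $\dim V=2$, and let $K$ be the kernel of $G_0\to GL(V)$. It centralizes $N$ and meets it trivially. If $K$ contained $P=\alpha_p$ or $\mathbb Z/p$, the Künneth formula and Theorem A would give
$$\operatorname{cx}G\ge\operatorname{cx}(P\times N)=1+\operatorname{cx}N\ge3 .$$
So $K$ is linearly reductive. Extensions of linearly reductive groups are linearly reductive, so we may factor out $K$. Thus assume $G_0\le GL(V)$. Suppose, for a contradiction, that $H=G/N$ is not linearly reductive.

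**Type (C).** Here $G=V\rtimes H$. If $\mathfrak{sl}(V)\subseteq\operatorname{Lie}H$, then $X$ contains the three-dimensional variety of pairs $(x,y)$ with $x$ nilpotent and $xy=0$. This contradicts Lemma 3.1 and (R5).

Otherwise Lemma 6.4 applies with $U=V$. Triples are the graded $kG$-modules in degrees $0$ and $1$, where $V$ has degree one. So $B_0(G)$ is wild by (R1)–(R3).

**Type (Q).** By Lemma 4.1 and (R6), $G_0=P\rtimes D$ with $P\le\mathbb G_a$. The group $P$ contains the subgroup $\alpha_p$ of $N_0$ with Lie algebra $ke$. Since $H$ is not linearly reductive, $P$ has order greater than $p$. Then $B_0(G_0)$ is wild by Corollary 6.3(c).

**Type (O).** Here $N_0$ is the first Frobenius kernel $S$ of $SL(V)$, and $H\le SL(U)$ with $U=V^{(1)}$.

If $\operatorname{Lie}H=\mathfrak{sl}(U)$, then $G_0$ contains the second Frobenius kernel. By [SFB], the complexity of that kernel is the dimension of the variety of commuting pairs of nilpotent $2\times2$ matrices, which is three. This contradicts (R5). So Lemma 6.4 applies to $H$.

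The Weyl module $\Delta$ of highest weight $p$ for $SL(V)$ is a nonsplit extension
$$0\to L\to\Delta\to U\to0,$$
where $L=L(p-2)$ is simple and nontrivial over $S$. We have $\Delta^S=0$, since otherwise this $SL(V)$-submodule would split the sequence. Hence the connecting map $\partial:U\to H^1(S,L)$ is injective.

Using $U\cong U^*$, write a triple as a map $\phi':M_0\to U\otimes M_1$. Pull back $\Delta\otimes M_1\to U\otimes M_1$ along $\phi'$. This gives an extension of $G_0$-modules
$$0\to L\otimes M_1\to\Phi(M)\to M_0\to0,$$
and $\Phi$ is an exact functor.

We check that $\Phi$ is fully faithful. As $\operatorname{Hom}_S(L,k)=0$, a homomorphism between two such modules preserves the left-hand terms. By Schur's lemma it induces $H$-maps $\theta_1$ and $\theta_0$ on the two components. These determine it, because $\operatorname{Hom}_S(k,L)=0$.

The connecting map of the extension in $S$-cohomology is $(\partial\otimes1)\phi'$. Its naturality and the injectivity of $\partial$ show that $(\theta_0,\theta_1)$ is a morphism of triples.

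Finally, $\Phi(k,0,0)=k$. So $B_0(G_0)$ is wild by (R1) and (R2).

Each case gives a contradiction. ∎

**Proposition 7.2.** *If $\dim V=2$, then $\mathfrak n$ is admissible.*

*Proof.* Replace $G$ by $G^\circ$ and factor out the height-one subgroup with Lie algebra $\mathfrak c^{[p]}$. This changes neither $W$ nor $\beta$. Now $\mathfrak c=W$ has zero $p$-map, and $G/N$ is connected and diagonalizable. Suppose that $\mathfrak n$ is not admissible.

**Type (Q).** Since $\beta(a,a)=0$ and $\beta(a,c)=\xi(e)$, non-admissibility means $W\ne k\xi(e)$. The line $ke=[\mathfrak s_0,\mathfrak s_0]$ is $G_0$-stable, so we may factor out $k\xi(e)$.

Then $ke\oplus\mathfrak c$ is abelian, has zero $p$-map and has dimension at least two. It defines a normal unipotent subgroup $P$ of $G_0$ with $N_0/P\cong\mu_p$. The quotient $G_0/P$ is connected and linearly reductive, so $G_0=P\rtimes D$ by (R6). This contradicts Corollary 6.3(c).

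**A degenerate form in the remaining types.** Put $U=V$ in type (C) and $U=V^{(1)}$ in type (O). The group $G/N$ acts on $U$. The map $\beta$ embeds $W^*$ as a stable subspace of the quadratic forms on $U$. This subspace is nonzero and is not the span of a single nondegenerate form.

We claim that $U$ has an eigenbasis in which $W^*$ contains the square of the first coordinate.

If $G/N$ acts by scalars, this holds because every two-dimensional space of binary quadratic forms contains a nonzero degenerate form.

Otherwise $U$ has distinct weights $\chi_1,\chi_2$. The character group of $G/N$ is a $p$-group, so $2\chi_1$, $\chi_1+\chi_2$ and $2\chi_2$ are distinct. Hence $W^*$ is spanned by monomials, and one of them is a square. This proves the claim.

Let $y_1,y_2$ be the corresponding basis of $V$. The kernel of this element of $W^*$ is $G_0$-stable. After factoring it out, we have $\mathfrak c=kz$ and
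$$\xi(y_1^2)=z,\qquad\xi([y_1,y_2])=\xi(y_2^2)=0 .$$

**Type (C).** By (R6), $G_0=C\rtimes D$, so $G=N\rtimes D$. Moreover
$$kN=k\langle y_1,y_2\rangle/(y_1^{2p},\,y_2^2,\,y_1y_2+y_2y_1).$$
This contradicts Corollary 6.3(b).

**Type (O).** After rescaling, the basis (2) satisfies
$$e^{[p]}=z,\qquad h^{[p]}=h,\qquad f^{[p]}=z^{[p]}=0 .$$
The image of $G_0$ in $SL(V)$ contains the first Frobenius kernel $S$ and acts diagonally on $V^{(1)}$. So it equals $ST'$, where $T'\cong\mu_{p^r}$ is diagonal and $r\ge1$.

Let $K$ be the kernel of the action on $V$. Then $K/C$ embeds in $G/N$. So the preimage of $T'$ in $G_0$ is connected and is linearly reductive modulo $C$. By (R6), this preimage is $C\rtimes D$ with $D$ diagonalizable.

Thus $G_0=N_0D$. The kernel of the surjection $N_0\rtimes D\to G_0$ is isomorphic to $N_0\cap D$, so it is linearly reductive. The fixed points of a normal linearly reductive subgroup form a functorial direct summand of every module, so such a subgroup acts trivially on the principal block. Hence
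$$B_0(G_0)\cong B_0(N_0\rtimes D).$$

Let $\alpha$ be the weight of $e$ under $D$. It has order $p^r$. Let $M=\bigoplus M_j$ be a $\mathbb Z/2p^{r-1}$-graded module over $k[E,F]/(E^3,F^2)$, with $\deg E=1$ and $\deg F=-1$. The category of such modules is connected, and it is wild by Corollary 6.3(b).

For $n\in\mathbb Z/p^r$, define a space $\widetilde M_n$ of $D$-weight $n\alpha$ by
$$\widetilde M_{pi}=M_{2i},\qquad \widetilde M_{pi+s}=M_{2i+1}\quad(0<s<p).$$
Let $h$ act on $\widetilde M_n$ as $2n$. Define $e:\widetilde M_n\to\widetilde M_{n+1}$ and $f:\widetilde M_{n+1}\to\widetilde M_n$ by
$$(e,f)=\begin{cases}(E,\ F)&\text{if } n\equiv0,-1\pmod p,\\ (1,\ EF-n(n+1))&\text{otherwise.}\end{cases}$$

On $\widetilde M_n$ we have $fe=EF-n(n+1)$ and $ef=EF-n(n-1)$. So $[e,f]=h$. Also $e^p=E^2$, so $e^{p^2}=0$, and $f^p$ is divisible by $F^2=0$. Letting $z$ act as $e^p$ therefore makes $\widetilde M$ a module for $N_0\rtimes D$.

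A homomorphism between two such modules preserves weights and commutes with the identity maps in the second line. So it comes from a unique graded map commuting with $E$ and $F$. Thus $M\mapsto\widetilde M$ is exact and fully faithful. It sends the simple module in degree zero to the trivial module. By (R1) and (R2), $B_0(G_0)$ is wild, a contradiction. ∎

## 8. Proof of Theorem B

If the conditions in part 1 hold, then $kG$ and $B_0(G)$ have finite type by §5.

If those in part 2 hold, neither algebra is wild, again by §5. Theorem A gives $\operatorname{cx}G\ge2$, so the indecomposable syzygies of $k$ have unbounded dimension. Both algebras are therefore tame of infinite type.

In all other cases $B_0(G)$ is wild by §7, and hence so is $kG$.

It remains to prove the Nakayama property in case 1. Let $V=ky$, let $\chi$ be the character of $G_0$ on $V$, and let $d=\operatorname{lcm}(2,\operatorname{ord}\chi)$. Then $y$ is a normal element of $kG$, and $y^d$ is central. On a block $B$, the element $y^d-\mu$ is nilpotent for some $\mu\in k$.

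If $\mu=0$, then $yB$ is a nilpotent ideal, and $B/yB$ is a quotient of the semisimple algebra $k(G/N)$. So $\operatorname{rad}B=yB$.

Suppose $\mu\ne0$, and put $w=y^d-\mu$. A supermodule $M$ over $B/wB$ is a $(G_0\times\mathbb Z/2)$-equivariant module over $k[y]/(w)$. This ring has no nonzero proper stable ideal, since $1,y,\dots,y^{d-1}$ are units of distinct weights. The Fitting ideals of $M$ are stable, so $M$ is free over $k[y]/(w)$. By (3), $M$ is projective over $kG/w\,kG$. Hence $B/wB$ is semisimple and $\operatorname{rad}B=wB$.

In both cases the radical is generated by a normal element. So every radical layer of an indecomposable projective module, on either side, is simple or zero. Thus $B$ is a Nakayama algebra. ∎
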